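\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}
\newcommand{\tO}{\widetilde O}

\title{{\sc The Number of Peeling Sequences\\ Grows Exponentially Faster than $3^n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A peeling sequence of a planar point set is an order of deleting its points in which every point
is a vertex of the convex hull when its turn comes. Any $n$ points in general position have
$\Omega(3^n)$ peeling sequences, and Dumitrescu and T\'oth asked whether the base $3$ can be increased.
We show that it can: there are always $\Omega((3+\delta)^n)$ peeling sequences, where $\delta>0$ is an
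absolute constant. We also construct sets with only $O(4.99^n)$ peeling sequences.
The best previous upper bound was $O(6.57^n)$.
\end{abstract}

\section{Introduction} \label{sec:intro}

All point sets in this paper are finite, planar, and in \emph{general position}, that is, they contain
no collinear triple. Such a set can be taken apart by repeatedly deleting one vertex of its convex hull.
As long as three points are left there are at least three choices, so an $n$-element set can be
taken apart in $\Omega(3^n)$ ways. Can the points be placed so that a fourth choice is too rare to
affect the exponential growth rate? We prove that they cannot.

\paragraph{Definitions.}
A \emph{vertex} of a point set is a vertex of its convex hull. A \emph{peeling sequence} of $P$ is an
ordering $p_1,\ldots,p_n$ of $P$ in which each $p_i$ is a vertex of $\{p_i,\ldots,p_n\}$.
We write $g(P)$ for the number of peeling sequences, with $g(\emptyset)=1$, and $g(n)$ for the
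smallest value of $g(P)$ with $|P|=n$. We abbreviate $S\setminus\{p\}$ to $S-p$.

The function $g(n)$ was introduced by Dumitrescu~\cite{Du22}, who showed that it lies between
$\Omega(3^n)$ and $2^{O(n\log\log n)}$. Dumitrescu and T\'oth~\cite{DT} proved $g(n)\le 12.29^n/100$
for $n\ge3$ by a recursive construction with three blocks. Finer analyses of this construction gave
$O(9.78^n)$ (Simon~\cite{Si25}), $(8+o(1))^n$ (Hisatsuga, Johnston and Miyazaki~\cite{HJM}) and, with
suitably oriented blocks, $O(6.57^n)$ (Simon~\cite{Si26}). The sets used in~\cite{Si26} are shown there
to have at least $5.22^n$ peeling sequences when $n$ is a large power of $3$.

The lower bound has been improved only by constant factors. Dumitrescu and T\'oth~\cite[Problem~1]{DT}
asked whether $g(n)=\Omega((3+\delta)^n)$ for some $\delta>0$, and Simon~\cite{Si26} points out that
even a polynomial improvement would be of interest.

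\paragraph{Our results.}
We improve both bounds. The first theorem answers the question of Dumitrescu and T\'oth.

\begin{theorem} \label{thm:lower}
There is an absolute constant $\delta>0$ such that $g(n)=\Omega((3+\delta)^n)$.
\end{theorem}

The value of $\delta$ given by the proof is extremely small, and we do not compute it.
The second theorem uses a new construction, which goes below the barrier $5.22^n$ mentioned above.

\begin{theorem} \label{thm:upper}
We have $g(n)=O(4.99^n)$.
\end{theorem}

\paragraph{Related work.}
The proof of Theorem~\ref{thm:upper} builds on several earlier ideas. Placing flat blocks on three rays,
and counting the ways to interleave the blocks, is due to Dumitrescu and T\'oth~\cite{DT}; we use three
rays only once, at the top level. Weighted counting of blocks that have lost points at one end comes
from~\cite{HJM}. Orienting the blocks, and dividing a sequence into an end phase, a one-sided phase and
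a free phase, is the method of Simon~\cite{Si26}. The new ingredient is the blocks themselves. They are
obtained by a binary recursion in which cups and caps alternate, using the kind of composition familiar
from the construction of Erd\H{o}s and Szekeres~\cite{ES60}.

The only outside result needed for Theorem~\ref{thm:lower} is the centerpoint theorem.
We also borrow two standard devices from analysis: Lipschitz regularization by infimal convolution, and a
discrete form of the estimate of a function by a potential of its gradient~\cite[Lemma~7.16]{GT}.
For peeling sequences in higher dimensions see~\cite{DT,Si23}, and for sequences that are peeling
sequences in both directions see Kyn\v{c}l and Soukup~\cite{KS}.

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower} and Theorem~\ref{thm:upper} in
Section~\ref{sec:upper}; the two sections are independent. Section~\ref{sec:remarks} describes what
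remains open.

\section{Lower bound} \label{sec:lower}

Here is the plan. Three disjoint initial segments of peeling sequences can be interleaved freely, so they
span a cube of subsets. We take a minimal counterexample and follow the average of a normalized version
of $\ln g$ over such a cube, while the cube slides into the point set and slowly grows.
Slow growth is cheap, because its cost is essentially quadratic in its rate. The obstacle is that the three
segments may begin to share points. We show that shared points force many subsets with a fourth vertex,
and that these pay for the damage. The cube can therefore grow forever, which is absurd.

We will twice use the following fact about five points $a,b,c,z,o$ in general position:
\begin{equation} \label{eq:three}
\text{$o$ does not lie in all three of the triangles $abc$, $zbc$, $azc$.}
\end{equation}
Indeed, otherwise the line $co$ would separate every two of the points $a,b,z$.

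\subsection{Critical sets and a potential} \label{subsec:critical}

Let $0<\delta<1$ and $\gamma=3+\delta$. Call $P$ \emph{critical} if
$g(S)\gamma^{-|S|}\ge g(P)\gamma^{-|P|}$ for every $S\subseteq P$.

\begin{proposition} \label{prop:critical}
There are $\delta>0$ and $n_0$ such that every critical set has at most $n_0$ points.
\end{proposition}

\paragraph{Proof of Theorem~\ref{thm:lower}.}
Given a set $P'$, choose $P\subseteq P'$ minimizing $g(P)\gamma^{-|P|}$. Then $P$ is critical, and so
$g(P')\gamma^{-|P'|}\ge g(P)\gamma^{-|P|}\ge\gamma^{-n_0}$.
\qed

\medskip
The rest of the section proves Proposition~\ref{prop:critical}. Fix a critical set $P$.
For $S\subseteq P$ put
\[ u(S)=\ln\frac{g(S)\gamma^{-|S|}}{g(P)\gamma^{-|P|}}, \qquad
   U(S)=\min_{S^*\subseteq S}\bigl(u(S^*)+5\,|S\setminus S^*|\bigr). \]
Then $0\le U\le u$ and $u(P)=0$. Classifying peeling sequences by their first point gives
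\begin{equation} \label{eq:rec}
\sum_{v \text{ vertex of } S} e^{u(S-v)}=\gamma\, e^{u(S)} \qquad (S\ne\emptyset).
\end{equation}
Three distinct vertices $a,b,c$ of $S$ are \emph{tight} if at most $U(S)$ points of $S$ lie outside the
triangle $abc$, and \emph{loose} otherwise. Let $\kappa=1/150$.

\begin{lemma} \label{lem:potential}
Let $S\subseteq P$ and $d_v=U(S-v)-U(S)$. Then $|d_v|\le5$ for every vertex $v$ of $S$.
If $a,b,c$ are distinct vertices of $S$, then
\[ d_a+d_b+d_c\le\delta-\kappa\,(d_a^2+d_b^2+d_c^2+\chi), \]
where $\chi=1$ if $a,b,c$ are loose and $\chi=0$ if they are tight.
\end{lemma}
\begin{proof}
By definition, $d_v\ge-5$ for every $v\in S$. Let $S^*$ attain the minimum for $S$. If $v\notin S^*$, then
$d_v=-5$. If $v\in S^*$, then $d_v\le u(S^*-v)-u(S^*)$, so~\eqref{eq:rec} yields
\begin{equation} \label{eq:star}
\sum_{v\text{ vertex of }S^*}e^{d_v}\le3+\delta .
\end{equation}
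A vertex $v$ of $S$ that lies in $S^*$ is a vertex of $S^*$, and hence $d_v\le\ln4$. This proves the first claim.

If one of $a,b,c$ is not in $S^*$, then $d_a+d_b+d_c\le-5+2\ln4<-76\kappa$, which suffices.
Otherwise apply the inequality $e^d\ge1+d+\kappa d^2$, valid for $|d|\le5$, to the terms of $a,b,c$
in~\eqref{eq:star}. If $a,b,c$ are loose, then $S^*$ has a fourth vertex, because
$|S\setminus S^*|\le U(S)$. Its term in~\eqref{eq:star} is at least $e^{-5}>\kappa$.
\end{proof}

\subsection{Sliding a cube} \label{subsec:cubes}

A \emph{queue} in a set $K$ is an initial segment of a peeling sequence of $K$. The points of a queue
that lie in a subset $K'\subseteq K$ form a queue in $K'$. A \emph{frame} consists of a set
$K\subseteq P$ and three queues $A=(a_1,a_2,\ldots)$, $B=(b_1,b_2,\ldots)$, $C=(c_1,c_2,\ldots)$ in $K$,
not necessarily disjoint.

For a triple of positions $x=(i,j,k)$, let $K_x$ be obtained from $K$ by deleting the first $i-1$ points of
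$A$, the first $j-1$ of $B$ and the first $k-1$ of $C$. The \emph{heads} of $x$ are $a_i,b_j,c_k$.
Each head is either a vertex of $K_x$ or absent from $K_x$. Write $U(x)=U(K_x)$ and
$\nabla_1U(x)=U(i+1,j,k)-U(x)$, define $\nabla_2U,\nabla_3U$ likewise, and let $\nabla U$ be the vector of
these three differences. Each of them has absolute value at most~$5$.
The triple $x$ is \emph{regular} if its heads are distinct points of $K_x$. A regular triple is tight or
loose according as its heads are tight or loose in $K_x$, and $\chi(x)$ is as in Lemma~\ref{lem:potential}.

If the queues have length at least $t+m$, we can form the \emph{cube} $Q=Q(t,m)=\{t+1,\ldots,t+m\}^3$.
The positions $t+1,\ldots,t+m$ of a queue are its \emph{window}. A position in a window is \emph{marked}
if its point occurs among the first $t+m$ points of another queue. A triple of unmarked positions is
regular. Let $\eta=\eta(Q)$ be the largest fraction of marked positions in one of the three windows, and let
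\[ F(Q)=\frac1{m^3}\sum_{x\in Q}U(x), \qquad
   G(Q)=\frac1{m^3}\sum_{x\in Q\text{ regular}}\bigl(|\nabla U(x)|^2+\chi(x)\bigr). \]
Throughout Section~\ref{sec:lower}, the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.
The point of the next lemma is that the error is much smaller than $\eta$.

\begin{lemma} \label{lem:slide}
Let $Q=Q(t,m)$, $G=G(Q)$ and $\eta=\eta(Q)$. Then
\[ F(Q(t+1,m))-F(Q)\le\delta-\frac\kappa2\,G+O\bigl(\eta^{9/5}+1/m\bigr). \]
\end{lemma}
\begin{proof}
Shifting one coordinate at a time shows that the left side is
$m^{-3}\sum_{x\in Q}\sum_{e=1}^3\nabla_eU(x)+O(1/m)$.
By Lemma~\ref{lem:potential}, the regular triples contribute at most $\delta-\kappa G$.
It remains to bound the contribution of the irregular ones. We may assume $\eta>0$, so that $\eta m\ge1$.
By symmetry we consider only $e=1$.

Fix $j,k$. Let $i_0$ be the first $i$ in the window for which $b_j,c_k$ are not two distinct points of
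$K_{(i+1,j,k)}$, and let $i_0=t+m+1$ if there is none. For $i\ge i_0$ the triple $x=(i,j,k)$ is irregular.
For $i<i_0$ it is irregular only if $a_i\notin K_x$, and then $\nabla_1U(x)=0$. So the sum of $\nabla_1U$
over the irregular triples of this line equals
\begin{equation} \label{eq:line}
U(t+m+1,j,k)-U(i_0,j,k),
\end{equation}
and it vanishes unless $j$ or $k$ is marked. Let $\omega_k$ be the difference between the maximum and
the minimum of $U$ on the square $Q_k\subset Q$ with third coordinate $k$. We claim that, with
$L=1+\ln(1/\eta)$,
\begin{equation} \label{eq:osc}
\sum_k(\omega_k+5)=O\bigl(m^2L(\eta+\sqrt G)\bigr).
\end{equation}

Fix $x\in Q_k$, and join it to a uniformly random $x'\in Q_k$ by a shortest lattice path that stays within
distance $2$ of the segment $xx'$. If the path visits $y$, then $x'$ lies in a sector with apex $x$ and
angle $O(1/(1+|x-y|))$, and this has probability $O(1/(1+|x-y|))$. Hence $U(x)$ differs from the mean of
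$U$ on $Q_k$ by
\[ O\Bigl(\sum_{y\in Q_k}\frac{|\nabla U(y)|}{1+|x-y|}\Bigr). \]
Suppose $k$ is unmarked. The terms with $|x-y|\le\eta m$ add up to $O(\eta m)$. Of the other terms, those
in any one marked row or column add up to $O(L)$, for a total of $O(\eta mL)$. All remaining $y$ are
regular, and for them $\sum|x-y|^{-2}=O(L)$. By Cauchy--Schwarz they contribute $O(\sqrt{LE_k})$, where
$E_k$ is the sum of $|\nabla U|^2$ over the regular triples of $Q_k$. Thus
$\omega_k=O(\eta mL+\sqrt{LE_k})$. For the at most $\eta m$ marked $k$ we have $\omega_k=O(m)$.
Since $\sum_k\sqrt{E_k}\le m^2\sqrt G$, we obtain~\eqref{eq:osc}.

The absolute value of~\eqref{eq:line} is at most $\omega_k+5$. So the lines with $j$ marked contribute at
most $\eta m$ times~\eqref{eq:osc}. The lines with $k$ marked are treated in the same way, with the roles of
$j$ and $k$ exchanged. After division by $m^3$, the total contribution of the irregular triples is
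\[ O\bigl(\eta L(\eta+\sqrt G)\bigr)\le\frac\kappa2\,G+O(\eta^2L^2)\le\frac\kappa2\,G+O(\eta^{9/5}). \qedhere \]
\end{proof}

From time to time we discard the points that are already deleted and enlarge the cube a little.

\begin{lemma} \label{lem:restart}
Let $Q=Q(t,m)$, $G=G(Q)$, $\eta=\eta(Q)$ and $K'=K_{(t+1,t+1,t+1)}$. Take a frame on $K'$ whose three
queues begin with those points of the windows of $A,B,C$, respectively, that lie in $K'$.
Let $Q'$ be its cube $Q(0,m')$, where $m\le m'\le(1+2\eps)m$ and $0<\eps<1$. Then
\[ |F(Q')-F(Q)|=O\bigl(m(\eta+\eps)(\sqrt G+\eta+\eps)\bigr). \]
\end{lemma}
\begin{proof}
Put $\zeta=\eta+\eps$. For $i$ in the window of $A$, let $\varphi_1(i)$ be one more than the number of
points among $a_{t+1},\ldots,a_{i-1}$ that lie in $K'$. Define $\varphi_2,\varphi_3$ likewise, and let
$\varphi:Q\to Q'$ be the product map. Then $K_x=K'_{\varphi(x)}$.
Each $\varphi_e$ is injective on unmarked positions. Hence it carries the uniform distribution to a
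distribution $\nu_e$ within total variation distance $O(\zeta)$ of the uniform one on $\{1,\ldots,m'\}$,
and $F(Q)$ is the mean of $U$ on $Q'$ under $\nu_1\times\nu_2\times\nu_3$.

An unmarked triple $x$ has the same heads, and so the same $\nabla U$, as $\varphi(x)$. These images
cover all but a fraction $O(\zeta)$ of $Q'$, so the mean of $|\nabla U|$ on $Q'$ is $O(\sqrt G+\zeta)$.
Therefore the function $V(j,k)=\sum_{i\le m'}|\nabla_1U(i,j,k)|\le5m'$ of the new frame has mean
$O(m(\sqrt G+\zeta))$, under the uniform distribution and under any distribution within $O(\zeta)$ of it.
For fixed $j,k$, replacing $\nu_1$ by the uniform distribution changes the mean of $U$ by
$O(\zeta V(j,k))$. Making this replacement in the three coordinates in turn proves the lemma.
\end{proof}

\subsection{Shared points force loose triples} \label{subsec:geometry}

Fix a frame and integers $t\ge0$ and $\lambda\ge100$. We use two cubes, the \emph{inner} cube
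$Q(t,\lambda)$ and the \emph{outer} cube $Q(t,10\lambda)$, and distinguish their parameters by subscripts.
In this subsection we assume that
\begin{equation} \label{eq:calm}
\eta_\out\le1/1000 \qquad\text{and}\qquad U\le\lambda\text{ on the outer cube.}
\end{equation}
Thus every window, inner or outer, has at most $\lambda/100$ marked positions, and the triangle of a tight
triple $x$ misses at most $\lambda$ points of $K_x$.

\begin{lemma} \label{lem:deep}
The number of points that occur in two outer windows, but not among the first $t+\lambda/2$ points of any
queue, is $O(\lambda G_\out)$.
\end{lemma}
\begin{proof}
Marks refer to the outer cube. Let $D$ be the set of triples of unmarked positions in $(t,t+\lambda/2]$;
then $|D|=\Omega(\lambda^3)$. If half of the triples in $D$ are loose, then $G_\out=\Omega(1)$ and there is
nothing to prove. So assume that at least half are tight.

Let $z$ be a point as in the statement, say $z=a_{i^*}=b_{j^*}$, and let $(i,j,k)\in D$. The triples
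$(i,j,k)$, $(i^*,j,k)$ and $(i,j^*,k)$ are regular. The three sets $K_x$ have at least $9\lambda$ common
points other than heads, namely the points of $C$ at the unmarked positions in $(t+\lambda/2,t+10\lambda]$.
If all three triples were tight, one of these points would lie in all three triangles, contrary
to~\eqref{eq:three}. Applying this to the tight triples of $D$, we find $\Omega(\lambda^2)$ loose triples
that have $z$ as a head. The outer cube has $O(\lambda^3G_\out)$ loose triples, each with three heads,
and the bound follows.
\end{proof}

The next lemma tells us how to extend a queue while mostly avoiding the fronts of the other two.
It holds equally with the roles of the queues permuted.

\begin{lemma} \label{lem:shallow}
There is an open half-plane that contains at least $2\lambda$ points of $K_{(t+1,t+1,t+1)}$ not in the outer
window of $A$, and only $O(\lambda(\sqrt{G_\inn}+\eta_\inn))$ points of the inner windows of $B$ and $C$.
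\end{lemma}
\begin{proof}
Let $W$ consist of the points of $B$ at those positions in $(t+\lambda,t+10\lambda]$ that are unmarked for
the outer cube. Then $|W|\ge8\lambda$, the set $W$ avoids the outer window of $A$, and $W\subseteq K_x$ for
every $x$ in the inner cube. By the centerpoint theorem~\cite[Section~1.4]{Ma02}, there is a point such
that every closed half-plane containing it contains at least $|W|/3$ points of $W$. A sufficiently narrow
strip contains at most two points of $W$. So by moving this point slightly we get a point $o$, on no line
spanned by $P$, such that every open half-plane with $o$ on its boundary contains at least
$|W|/3-2\ge2\lambda$ points of $W$. In particular, $o$ lies inside the triangle of every tight triple of the
inner cube.

From now on marks refer to the inner cube. Let $B^*$ and $C^*$ be the sets of points at unmarked positions
in the inner windows of $B$ and $C$; both have at least $\lambda/2$ points. Among the open half-planes with
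$o$ on the boundary, take one that contains the fewest points of $B^*\cup C^*$, and let $d\le\lambda$ be
their number. It suffices to prove that $d^2=O(\lambda^2G_\inn)$.

We first show that at least $d^2/8$ pairs $(b,c)\in B^*\times C^*$ have $o,b,c$ in clockwise order.
This is clear if for every $c\in C^*$ at least $d/4$ points of $B^*$ lie to the left of the directed line
$oc$. Otherwise fix a point $c$ for which this fails. Then at least $d/4$ points of $B^*$ lie to the right
of $oc$. Order them clockwise around $o$, starting from the ray $oc$, and let $b$ be one of the last
$\lceil d/4\rceil$. A point of $B^*$ to the right of $ob$ either comes after $b$ in this order or lies to
the left of $oc$, so there are fewer than $d/2$ such points. Hence more than $d/2$ points of $C^*$ lie to
the right of $ob$, and we again get $d^2/8$ pairs. By symmetry, there are also at least $d^2/8$
counterclockwise pairs.

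Choose a triple of unmarked positions uniformly at random. Let $p_0=O(G_\inn)$ be the probability that it
is loose. Let $p_+$ and $p_-$ be the probabilities that it is tight with its heads $a,b,c$ in
counterclockwise and in clockwise order, respectively. For a tight triple, the four triangles
$abc$, $obc$, $oca$, $oab$ have the same orientation. This has two consequences.
First, $p_0+\min(p_+,p_-)\ge d^2/(8\lambda^2)$ by the previous paragraph. Second, two tight triples that
differ in one coordinate have the same orientation. Now take two independent random triples and turn the
first into the second, one coordinate at a time. If they are tight with opposite orientations, then one of
the two intermediate triples is loose. Both intermediate triples are uniformly distributed, so
$p_+p_-\le2p_0$. Either $p_0\ge1/2$ or $\max(p_+,p_-)\ge1/4$, and in both cases $\min(p_+,p_-)\le8p_0$.
Thus $d^2\le72\lambda^2p_0$.
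\end{proof}

\subsection{Growing the cube} \label{subsec:growing}

\paragraph{Proof of Proposition~\ref{prop:critical}.}
Choose a small absolute constant $\beta>0$, and then $\eps>0$ sufficiently small in terms of $\beta$. Put
\[ \mu=\eps^{1/4},\quad \lambda_0=\lceil\eps^{-2}\rceil,\quad \lambda_{r+1}=\lceil(1+\eps)\lambda_r\rceil,\quad
   s_r=\lceil\beta\lambda_r\rceil,\quad N=40\lambda_0,\quad \delta=4^{-N-2}. \]
Note that $\lambda_{r+1}\le(1+2\eps)\lambda_r$. Unlike $O(\cdot)$, the notation $\tO(\cdot)$ may hide a factor
depending on $\beta$ and a fixed power of $\ln(1/\eps)$. The notation $o(\cdot)$ refers to $\eps\to0$ with
$\beta$ fixed. All estimates are uniform in $P$, $r$ and $t$.

Suppose that the critical set $P$ has more than $n_0=N+3$ points. For every $r\ge0$ we will construct a frame,
called frame $r$, whose queues have length $10\lambda_r+2s_r$. This is impossible, since $P$ is finite.

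\paragraph{The first frame.}
If $|S|\ge3$ and $v$ is a vertex of $S$, then~\eqref{eq:rec} and $u\ge0$ give
$e^{u(S-v)}-1\le4(e^{u(S)}-1)+\delta$. So every set $S$ reached from $P$ in at most $N$ peeling steps has
$e^{u(S)}\le17/16$. By~\eqref{eq:rec} it has at most $17\gamma/16<4$ vertices.

Let $a,b,c$ be the vertices of $K=P$. Form $A$ by repeatedly deleting the vertex other than $b$ and $c$, and
form $B$ and $C$ symmetrically. These queues are disjoint: if $z$ belonged to $A$ and $B$, then a point
of $P$ outside the three queues would violate~\eqref{eq:three}. This is frame $0$. All its triples satisfy
$U(x)\le1$.

\paragraph{One round.}
In \emph{round} $r$ we consider the inner and outer cubes of frame $r$, with $\lambda=\lambda_r$, at the
\emph{times} $t=0,\ldots,2s_r$. Put
\[ \Phi_r(t)=F_\inn+\mu F_\out, \qquad H_r(t)=G_\inn+\mu G_\out+\eps^{9/5}. \]
Let $\Lambda=\ln^2(1/\eps)$. There is a time $t_r\in[s_r,2s_r]$ with
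$H_r(t_r)\le(\Lambda/s_r)\sum_{t<t_r}H_r(t)$. Otherwise this sum, which is at least $s_r\eps^{9/5}$ at time
$s_r$, would grow by a factor $(1+\Lambda/s_r)^{s_r}\ge e^{\Lambda/2}$ by time $2s_r$, whereas it is
always $O(s_r)$. Fix such a time, and put $h_r=\lambda_r^{-1}\sum_{t<t_r}H_r(t)$. Then
\begin{equation} \label{eq:goodtime}
h_r\ge\beta\eps^{9/5}, \qquad H_r(t_r)=\tO(h_r).
\end{equation}
We will establish the following statements for every $r$.
\begin{itemize}
\item[(I)$_r$] $\displaystyle \Phi_r(0)+\frac\kappa8\sum_{q<r}\lambda_qh_q\le\eps^{3/4}\lambda_r$.
\item[(II)$_r$] Condition~\eqref{eq:calm} holds throughout round $r$, and $\eta_\out\le\eps^{1/4}$ at time $t_r$.
\end{itemize}

Given (II)$_r$, frame $r+1$ is defined as follows. Its ground set is $K'=K_{(t_r+1,t_r+1,t_r+1)}$.
Of each queue we \emph{retain} those points of its outer window at time $t_r$ that lie in $K'$.
At most $10\eps^{1/4}\lambda_r$ points of the window are lost. We then fill the queue up to the required
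length with other points of $K'$ from the half-plane that Lemma~\ref{lem:shallow} provides for it at time $t_r$,
taken in order of decreasing distance from the boundary line. The result is a queue in $K'$.
At most $3\beta\lambda_r$ new points are needed, so the half-plane contains enough of them, and they all
receive positions greater than $9\lambda_{r+1}$.

Statement (I)$_0$ holds because $\Phi_0(0)\le2$. Assume (I)$_q$ for $q\le r$ and (II)$_q$ for $q<r$.
We prove (II)$_r$ and (I)$_{r+1}$.

\paragraph{Counting marked positions.}
An \emph{entry} is an occurrence of a point in a queue; it keeps its identity as long as it is retained.
The entries appended in forming frame $q\ge1$ are \emph{born} in round $q$. Such an entry is \emph{shallow}
if its point was in the inner window of another queue at time $t_{q-1}$ of round $q-1$, and \emph{deep}
otherwise. Let $\sigma_q\lambda_q$ be the number of shallow entries born in round $q$. Let
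$\rho_q(t)\lambda_q$ be the number of deep entries born in round $q$ that occupy marked positions of the
outer cube at time $t$ of that round, and let $\rho_q=\rho_q(t_q)$. These quantities are zero for $q\le0$.

The position of an entry of frame $q$ is at most $11\lambda_q$ and drops by at least $\beta\lambda_q$ per
round. So the entry is gone after $R=\lceil11/\beta\rceil$ rounds. Since $\eps$ is small, $\lambda_q$
grows by a factor less than $2$ in $2R+2$ rounds.

A shallow entry born in round $q$ never reaches an inner window. Indeed, its point starts at a position at
most $\lambda_q$ in another queue, so the times $t_p$ of the rounds $p$ that it survives add up to less
than $\lambda_q$. In each such round its own position drops by at most $t_p+10\eps^{1/4}\lambda_p$. So its
position stays above $7\lambda_q$.

A mark is caused by two entries with the same point. Charge the pair to the younger entry, breaking ties
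arbitrarily. This entry is shallow or deep, since the queues of frame $0$ are disjoint, and it is charged
at most twice. If it is deep and was born in an earlier round $q$, then both entries were retained at the end
of round $q$, so it is counted by $\rho_q$. Entries born in the current round lie beyond the inner windows.
Consequently, at time $t$ of round $r$,
\begin{equation} \label{eq:marks}
\eta_\inn=O\Bigl(\sum_{q=r-R}^{r-1}\rho_q\Bigr), \qquad
\eta_\out=O\Bigl(\rho_r(t)+\sum_{q=r-R}^{r-1}\rho_q+\sum_{q=r-R}^{r}\sigma_q\Bigr),
\end{equation}
and the corresponding bounds hold in all earlier rounds.

The point of a deep entry born in round $q$ occurs in frame $q$ only at positions greater than
$(1-10\eps^{1/4})\lambda_{q-1}>2s_q+\lambda_q/2$. Hence Lemma~\ref{lem:deep} gives
\begin{equation} \label{eq:rho}
\rho_q(t)=O(G_\out) \quad\text{at every time $t$ of round $q$ at which~\eqref{eq:calm} holds.}
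\end{equation}
For $q<r$ it follows from~\eqref{eq:goodtime} that $\rho_q=\tO(h_q/\mu)$. Also, by Lemma~\ref{lem:shallow},
\eqref{eq:goodtime} and~\eqref{eq:marks}, we have
$\sigma_{q+1}=\tO(\sqrt{h_q})+O(\rho_{q-R}+\dots+\rho_{q-1})$. Omitting negative indices, put
\[ \bar h=h_{r-2R-1}+\dots+h_{r-1}, \qquad \hat h_r=\bar h+h_r . \]
By (I)$_r$ we have $\bar h=O(\eps^{3/4})$, and so $\bar h/\mu=O(\eps^{1/8}\bar h^{1/2})$.
Now~\eqref{eq:marks} becomes
\begin{equation} \label{eq:eta}
\eta_\inn=\tO(\bar h/\mu), \qquad \eta_\out=O(\rho_r(t))+\tO(\bar h^{1/2}).
\end{equation}

\paragraph{Sliding.}
We first check~\eqref{eq:calm} in round $r$. Trivially $\rho_r(t)\le9\beta$, so~\eqref{eq:eta} gives
$\eta_\out\le1/1000$ if $\beta$ is small. At time $0$ we have $F_\out\le\eps^{1/2}\lambda_r$ by (I)$_r$.
This forces $U\le\lambda_r/2$ on the outer cube: otherwise $U\ge\lambda_r/4$ on a constant fraction of it,
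as the differences of $U$ are bounded by $5$. At time $t$ we therefore have $U\le\lambda_r/2+15t\le\lambda_r$
on the outer cube. So~\eqref{eq:calm} holds.

Apply Lemma~\ref{lem:slide} to both cubes and insert~\eqref{eq:eta}. By~\eqref{eq:rho}, the error
$O(\rho_r(t)^{9/5})$ for the outer cube is $O(\beta^{4/5}G_\out)$. The constant here is absolute, so this
is at most $\frac\kappa4G_\out$ if $\beta$ is small. This is the last requirement on $\beta$.
Using $\bar h=O(\eps^{3/4})$ and $\hat h_r\ge\beta\eps^{9/5}$, we bound the other errors in $\Phi_r$ as follows:
\[ \tO\bigl((\bar h/\mu)^{9/5}\bigr)=\tO(\eps^{3/20}\hat h_r), \qquad
   \tO\bigl(\mu\bar h^{9/10}\bigr)=\tO(\eps^{7/100}\hat h_r), \qquad
   O(\delta+1/\lambda_r)=\tO(\eps^{1/5}\hat h_r). \]
Thus $\Phi_r(t+1)-\Phi_r(t)\le-\frac\kappa4H_r(t)+\eps^{9/5}+o(\hat h_r)$. Summing over $t<t_r$, we get
\begin{equation} \label{eq:round}
\Phi_r(t_r)\le\Phi_r(0)-\frac\kappa4\lambda_rh_r+\lambda_r\bigl(\eps^{9/5}+o(\hat h_r)\bigr).
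\end{equation}
The left side is nonnegative. Together with (I)$_r$, this shows that $h_r=O(\eps^{3/4})$, and hence
$\hat h_r=O(\eps^{3/4})$. By~\eqref{eq:goodtime}, \eqref{eq:rho} and~\eqref{eq:eta}, at time $t_r$ we have
\[ G_\inn=\tO(\hat h_r),\qquad G_\out=\tO(\hat h_r/\mu),\qquad
   \eta_\inn=\tO(\eps^{1/8}\hat h_r^{1/2}),\qquad \eta_\out=\tO(\hat h_r^{1/2}). \]
In particular $\eta_\out=\tO(\eps^{3/8})\le\eps^{1/4}$. This proves (II)$_r$, so frame $r+1$ is defined.

\paragraph{Passing to the next frame.}
Apply Lemma~\ref{lem:restart} to both cubes at time $t_r$. Since $\eps=\tO(\eps^{1/10}\hat h_r^{1/2})$,
the four bounds above give
\[ |\Phi_{r+1}(0)-\Phi_r(t_r)|=\lambda_r\,\tO\bigl(\eps^{1/10}\hat h_r+\mu^{1/2}\hat h_r\bigr)
   =o(\lambda_r\hat h_r). \]
So~\eqref{eq:round} remains true with $\Phi_{r+1}(0)$ on the left, and the same was obtained in each earlier
round. Add up these $r+1$ inequalities. We have
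$\sum_{q\le r}\lambda_q\hat h_q\le2(2R+2)\sum_{q\le r}\lambda_qh_q$, so the terms $o(\lambda_q\hat h_q)$
total at most $\frac\kappa8\sum_{q\le r}\lambda_qh_q$. Moreover, $\sum_{q\le r}\lambda_q\le\lambda_{r+1}/\eps$.
Therefore
\[ \Phi_{r+1}(0)+\frac\kappa8\sum_{q\le r}\lambda_qh_q\le2+\eps^{4/5}\lambda_{r+1}\le\eps^{3/4}\lambda_{r+1}. \]
This is (I)$_{r+1}$. So frame $r$ exists for every $r$, which is the desired contradiction.
\qed

\section{Upper bound} \label{sec:upper}

\subsection{The blocks: construction and analysis} \label{subsec:blocks}

In a set with distinct $x$-coordinates, the \emph{upper} and \emph{lower} vertices are the vertices of the upper
and of the lower hull. The leftmost and the rightmost point are of both kinds.

The block $T_1$ is a single point. For $n\ge2$, reflect $T_{\lfloor n/2\rfloor}$ and $T_{\lceil n/2\rceil}$ in
the $x$-axis. Place the first along the segment from $(-2,-2)$ to $(-1,-1)$, and the second along the segment
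from $(1,-1)$ to $(2,-2)$, using maps $(x,y)\mapsto(ax+b,\,cx+d+\eps y)$ with $a>0$ and a very small
$\eps>0$. The two images are the \emph{halves} of $T_n$. If $\eps$ is small enough, then $T_n$ is in general
position, and every line through two points of one half passes above the other half. Hence:
\begin{itemize}
\item[(P)] If $S\subseteq T_n$ meets both halves, then its only lower vertices are its leftmost and rightmost
points. In particular, every vertex of $S$ is an upper vertex of the part of $S$ in its own half.
\end{itemize}
Because of the reflection, upper vertices in a half correspond to lower vertices in the smaller block, and
vice versa.

A \emph{lower run} of $T_n$ is a peeling sequence cut into three consecutive, possibly empty, \emph{phases}.
In the first phase either all steps delete the leftmost point or all steps delete the rightmost point.
In the second phase only lower vertices are deleted. The third phase is unrestricted.
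\emph{Upper runs} are defined in the same way. A run of a half always refers to the orientation of the
smaller block, before the reflection.

Give a run with phases of lengths $i,j,k$ the weight $\alpha^i\theta^k$, where $0^0=1$. Let
$Z_n^-(\alpha,\theta)$ and $Z_n^+(\alpha,\theta)$ be the total weights of the lower and of the upper runs
of $T_n$. Both are nondecreasing in $\alpha$ and $\theta$. We write $Z_{n/2}$ for the larger of
$Z_{\lfloor n/2\rfloor}$ and $Z_{\lceil n/2\rceil}$, and $\lesssim$ for an inequality up to a factor
polynomial in $n$, the other parameters being fixed. Finally, we use the abbreviation
\[ Z(\alpha,\theta)*Z(\alpha',\theta')=Z(\alpha,\theta)\,Z(\alpha',0)+Z(\alpha,0)\,Z(\alpha',\theta'). \]

\begin{lemma} \label{lem:recursion}
Let $\alpha>1$, $0\le\theta\le1$, $0<q<1$ and $\bar\alpha=\max(\alpha,\alpha/(\alpha-1))$. Then
\begin{align}
Z_n^+(\alpha,\theta)&\lesssim\alpha^{n/2}Z^-_{n/2}(\alpha,\theta)
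 +\bigl(q(1-q)\bigr)^{-n/2}\,Z^-_{n/2}(\alpha q,\theta q)*Z^-_{n/2}(1,\theta(1-q)), \label{eq:plus}\\
Z_n^-(\alpha,\theta)&\lesssim\alpha^{n/2}Z^+_{n/2}(\bar\alpha,\theta)
 +(2\theta)^n\,Z^-_{n/2}\Bigl(\frac{\max(\alpha,2)}{2\theta},\frac12\Bigr)*
  Z^-_{n/2}\Bigl(\frac1\theta,\frac12\Bigr), \label{eq:minus}
\end{align}
where the last term of~\eqref{eq:minus} is omitted if $\theta=0$.
\end{lemma}
\begin{proof}
The places where a run is cut account for only a polynomial factor.

For~\eqref{eq:plus}, consider an upper run. Call the halves $X$ and $Y$, where the first phase, if nonempty,
begins in $X$. If the first phase deletes all of $X$, the rest is a lower run of $Y$; this gives the first term.
Otherwise, by~(P), we obtain lower runs of both halves as follows. The first phase belongs to $X$.
Those steps of the third phase that come after one half has been emptied form the third phase of the other
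half. All remaining steps form the second phases. Let the phases of $X$ and $Y$ have lengths $i,j,k$ and
$0,j',k'$; note that $k=0$ or $k'=0$. The second phases can be interleaved in
$\binom{j+j'}{j}\le q^{-j}(1-q)^{-j'}$ ways, and the original weight is at most $\alpha^i\theta^{k+k'}$.
The product of these bounds is
\[ q^{-|X|}(1-q)^{-|Y|}\cdot(\alpha q)^i(\theta q)^k\cdot(\theta(1-q))^{k'}, \]
which gives the second term.

For~\eqref{eq:minus}, consider a lower run. By~(P), as long as both halves are nonempty, its first two phases
delete the points of each half in order from the outer end.

Suppose that some half is emptied during these two phases; let $X$ be the first such half and $Y$ the other one.
The order of the points of $X$ is forced. The steps in $Y$ form an upper run, whose first phase lasts until
$X$ is empty and the original first phase is over. If $j$ points of $X$ and $j'$ points of $Y$ are deleted
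in the second phase by the time $X$ is empty, they can be interleaved in at most $\alpha^j\bar\alpha^{j'}$
ways, because $1/\alpha+1/\bar\alpha\le1$. Taking the weight of the first phase into account, every point of
$X$ contributes a factor $\alpha$, and every point in the first phase of $Y$ a factor at most $\bar\alpha$.
This gives the first term.

Suppose now that both halves are nonempty when the third phase begins; such runs have weight zero if
$\theta=0$. Let $X$ be a half that contains the first phase, and $Y$ the other half. By~(P) we obtain lower runs
of $X$ and $Y$. Their first phases consist of the original first two phases, and their second phases last
until one half is empty. Let the lengths be $i,j,k$ and $i',j',k'$; again $k=0$ or $k'=0$.
The original weight times the number of interleavings is at most
$\max(\alpha,2)^i\,2^{i'}(2\theta)^{j+j'}\theta^{k+k'}$. Taking out the factor $(2\theta)^n$ gives the second term.
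\end{proof}

\begin{lemma} \label{lem:table}
For each row $\ell$ of Table~\ref{tab:rows}, the quantity in that row is at most $z_\ell^{\,n}e^{O(\sqrt n)}$.
\end{lemma}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l||c|l|l}
$\ell$ & quantity & $z_\ell$ & $q$ & first term & second term\\ \hline
1 & $Z_n^-(4/3,1/3)$ & $2^{3/2}$  &       & $\frac43z_5=8$     & $\frac49z_3^2=8$\\
2 & $Z_n^-(2,1/2)$   & $2^{7/4}$  &       & $2z_4=2^{7/2}$     & $z_2^2=2^{7/2}$\\
3 & $Z_n^-(3,1/2)$   & $3\sqrt2$  &       & $3z_5=18$          & $z_3z_2<18$\\
4 & $Z_n^+(2,1/2)$   & $2^{5/2}$  & $1/2$ & $\frac{16}3z_3<23$ & $4z_1^2=32$\\
5 & $Z_n^+(4,1/2)$   & $6$        & $1/3$ & $\frac{16}3z_3<23$ & $\frac92z_1^2=36$\\
6 & $Z_n^+(4,2/3)$   & $2^{21/8}$ & $1/2$ & $\frac{16}3z_3<23$ & $4z_2z_1=2^{21/4}$
\end{tabular}
\caption{The six bounds (left) and their verification (right).}
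\label{tab:rows}
\end{table}

\begin{proof}
Apply Lemma~\ref{lem:recursion} to each row, with the listed value of $q$. By monotonicity, every quantity on
the right side is bounded by one from the table, except in the first term of rows 4--6. There we use
$Z_m^-(4,2/3)\le(4/3)^mZ_m^-(3,1/2)$. If the quantity in each row $\ell'$ is replaced by $z_{\ell'}^{n/2}$,
each term becomes $O(y^{n/2})$, with $y$ as listed in the last two columns. In every case $y\le z_\ell^2$.

It remains to follow the errors. Let $E(n)$ be the least nonnegative number such that, for all $m\le n$ and all
rows $\ell$, the quantity in row $\ell$ with index $m$ is at most $z_\ell^{\,m}e^{E(n)}$. Define $E^-(n)$ and
$E^+(n)$ in the same way for rows 1--3 and rows 4--6, respectively, with $\theta$ replaced by $0$.
With $n'=\lceil n/2\rceil$, the same substitutions give
\begin{gather*}
E^-(n)\le E^+(n')+O(\ln n), \qquad E^+(n)\le2E^-(n')+O(\ln n),\\
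E(n)\le E(n')+E^-(n')+O(\ln n).
\end{gather*}
The first two inequalities yield $E^-(n)\le2E^-(\lceil n/4\rceil)+O(\ln n)$, so $E^-(n)=O(\sqrt n)$.
The third then yields $E(n)=O(\sqrt n)$.
\end{proof}

\subsection{Three unequal blocks: construction and analysis} \label{subsec:three}

\paragraph{Proof of Theorem~\ref{thm:upper}.}
Let $a=0.248$, $b=0.352$ and $c=0.4$. Take three blocks $A,B,C$ of total size $n$, with sizes $an+O(1)$,
$bn+O(1)$ and $cn+O(1)$. Place very thin affine copies of them along three rays that leave the origin at
mutual angles of $120^\circ$, away from the origin and with their $x$-axes along the rays. The line of each ray
separates the other two blocks, so each side of a block faces one of the other blocks. Let the lower side of $A$
face $B$, and let the lower sides of $B$ and $C$ face $A$.

While all three blocks are nonempty, the only vertices are their three outermost points. Suppose that block $X$
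is emptied first, and call the other blocks $Y$ and $Y'$. While $Y$ and $Y'$ are both nonempty, they are in the
same relative position as the halves in~(P), so each of them loses only vertices on the side facing the ray
of $X$. Hence a peeling sequence induces runs of $Y$ and $Y'$, whose phases correspond to three, two and one
nonempty blocks. The run of a block is a lower run if its lower side faces $X$, and an upper run otherwise.

Choose positive numbers with $w_X+w_Y+w_{Y'}=1$ and $q_Y+q_{Y'}=1$. Two runs with phase lengths $i,j,k$ and
$i',j',k'$ arise from at most
\[ \binom{|X|+i+i'}{|X|,\,i,\,i'}\binom{j+j'}{j}\le w_X^{-|X|}\,w_Y^{-i}\,w_{Y'}^{-i'}\,q_Y^{-j}\,q_{Y'}^{-j'} \]
peeling sequences. So the number of peeling sequences in which $X$ is emptied first is at most
\[ w_X^{-|X|}\prod_{V\in\{Y,Y'\}}q_V^{-|V|}\,Z^{\pm}_{|V|}(q_V/w_V,\,q_V), \]
with the signs determined as above. In each of the three cases, Lemma~\ref{lem:table} bounds this by
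$y^ne^{O(\sqrt n)}$ for a suitable $y$.

\medskip
\emph{Case 1.} $X=A$. Both runs are lower runs. Take $w_A=1/2$, $w_B=w_C=1/4$ and $q_B=q_C=1/2$.
Row~2 gives
\[ y=2^a\,(2^{11/4})^{b+c}, \qquad \ln y<1.6054. \]

\emph{Case 2.} $X=B$. The run of $A$ is a lower run and that of $C$ an upper run. Take $w_B=2/3$,
$w_A=w_C=1/6$, $q_A=1/3$ and $q_C=2/3$. Rows~2 and~6 give
\[ y=(3/2)^b\,(3\cdot2^{7/4})^a\,(3\cdot2^{13/8})^c, \qquad \ln y<1.6061. \]

\emph{Case 3.} $X=C$. Both runs are upper runs. Take $w_C=3/4$, $w_A=w_B=1/8$ and $q_A=q_B=1/2$.
Row~5 gives
\[ y=(4/3)^c\,12^{a+b}, \qquad \ln y<1.6061. \]

Since $\ln4.99>1.607$, the three cases together contain $O(4.99^n)$ peeling sequences.
\qed

\section{Concluding remarks} \label{sec:remarks}

Together, the two theorems say that
\[ 3<\liminf_{n\to\infty}g(n)^{1/n}\le\limsup_{n\to\infty}g(n)^{1/n}<5. \]
They do not determine the growth rate, and we do not expect either bound to be sharp. In the lower bound, the
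greatest loss occurs in the first frame, where $\delta$ is taken exponentially small in $\lambda_0$ in order
to exclude a fourth vertex altogether. In the upper bound, the parameters in Table~\ref{tab:rows} were
chosen so that the recursion closes after six rows and can be checked by hand.

\begin{problem}
Does $g(n)^{1/n}$ converge? Are there sets with $O(c^n)$ peeling sequences for some $c<4$?
\end{problem}

\begin{problem}
For $d\ge3$, is there a constant $\delta_d>0$ such that any $n$ points in general position in $\mathbb R^d$
have $\Omega((d+1+\delta_d)^n)$ peeling sequences?
\end{problem}

\end{document}
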